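\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate, mathtools}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\bF}{\mathbf{F}}
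\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Aut}{\mathrm{Aut}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1 & #2\\ #3 & #4\end{smallmatrix}\right)}

\begin{document}
\title[Genus characters and traces on hyperbolic $3$-space]{Genus characters and traces of modular functions on hyperbolic $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herrero, Imamo\=glu, von Pippich and Schwagenscheidt evaluated one twist of the traces of harmonic modular functions on hyperbolic $3$-space, and asked for twists by general genus characters. We attach a twist to each factorization $D=D_1D_2$ of the field discriminant. For $D_1<0$ we express the traces through harmonic Maass forms of level $D_2$. Their integrality theorem extends to exactly seven values of $D_2$, and the traces are algebraic for five more. For every other $D_2>0$ we decide which traces are transcendental, assuming the period conjecture for $J_1(D_2)$.
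\end{abstract}

\maketitle

\section{Introduction and statement of results}

Traces of singular moduli can be twisted by any genus character, and Zagier \cite{zagiertraces} showed that the twisted traces are Fourier coefficients of modular forms of half-integral weight. On hyperbolic $3$-space, positive definite binary hermitian forms take over the role of CM points. Traces of Poincar\'e series over such forms were related to non-holomorphic modular forms by Mizuno and Matthes, and with a twist by Kumar; we rely on the account of these works in \cite{HIPS}. Herrero, Imamo\=glu, von Pippich and Schwagenscheidt \cite{HIPS} found that one particular twist of the traces of harmonic modular functions produces integers, and they asked for an analogue of the other genus character twists \cite[Remark~1.2]{HIPS}. The related algebraicity results for Green's functions in \cite{HIPSgreen,AFHI} involve either that same twist or none.

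In this paper we answer their question, and we find the exact range in which their integrality theorem persists among the twists of the same sign.

Let $K=\Q(\sqrt D)$ be imaginary quadratic of discriminant $D$, with ring of integers $\OO$ and inverse different $\dd^{-1}$. Let $\Gamma=\PSL_2(\OO)$ act on $\H^3=\{z+rj: z\in\C,\ r>0\}$, and let $\Gamma_\infty$ be its subgroup of translations. For $0\neq\nu\in\dd^{-1}$ the Niebur Poincar\'e series
\[
F_\nu(P,s)=2\pi|\nu|\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}r(\gamma P)I_s(4\pi|\nu|r(\gamma P))e(\tr(\nu z(\gamma P))),\qquad \Re(s)>1,
\]
continues holomorphically to $s=1$, and $J_\nu=F_\nu(\cdot,1)$ is the harmonic modular function studied in \cite{HIPS}. We put $n(\nu)=|D||\nu|^2\in\Z$. For a positive integer $d$ we write $d\mid\nu$ if $\nu/d\in\dd^{-1}$.

An integral binary hermitian form is a matrix $X=\smat{a}{b}{\bar b}{c}$ with $a,c\in\Z$ and $b\in\OO$. The group $\Gamma$ acts by $\gamma X\bar\gamma^t$. Let $L^+_l$ be the set of positive definite forms of determinant $l$. Each $X\in L_l^+$ has a special point $P_X=\frac bc+\frac{\sqrt l}{c}j$. Write $D=\prod_{p\mid D}p^*$ as a product of prime discriminants. If $p^*\mid\det X$, let $\chi_{p^*}(X)=\leg{p^*}{u}$, where $u$ is any integer prime to $p$ represented by $X$, and let $\chi_{p^*}(X)=0$ if there is no such $u$. These are the local factors used in \cite{bruinieryang,HIPS}.

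\begin{definition}
Let $D=D_1D_2$ with fundamental discriminants $D_1,D_2$, where $1$ is allowed. The \emph{genus character} of this factorization is $\chi_{D_1}=\prod_{p\mid D_1}\chi_{p^*}$. For $m\geq1$ and a $\Gamma$-invariant function $f$ on $\H^3$ we put
\[
\tr_{m,D_1}(f)=\sum_{X\in\Gamma\backslash L^+_{|D_1|m}}\frac{\chi_{D_1}(X)}{|\Gamma_X|}f(P_X).
\]
\end{definition}

On primitive forms of a given determinant, the genus characters span all $\Gamma$-invariant functions defined by congruences (Lemma~\ref{lem genus}). The paper \cite{HIPS} treats the factorization $D=D\cdot1$.

Assume from now on in this introduction, except in Remark~\ref{rem limits}, that $D_1<0$, so $D_2>0$. For $l\in\Z$ let
\[
\delta(l)=\prod_{p\mid D_2}\left(1+\leg{p^*}{l}\right).
\]
A function on $\H^2$ which is modular for $\Gamma_0(D_2)$ with character $\leg{D_2}{\cdot}$ lies in the \emph{plus space} if its $l$-th Fourier coefficient vanishes whenever $\delta(l)=0$. It lies in the \emph{minus space} if this holds whenever $\delta(-l)=0$. For each $n\geq1$ with $\delta(n)\neq0$, the minus space of weight $0$ contains a harmonic function
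\begin{equation}\label{eq fn}
f_n(\tau)=q^{-n}+\sum_{l\geq0}c_n(l)q^l+\sum_{l>0}c_n(-l)\bar q^{\,l}.
\end{equation}
It is unique if $D_2>1$. If $D_2=1$, it is the usual function $j_n=q^{-n}+O(q)$ up to an additive constant.

\begin{theorem}\label{thm formula}
For all $m\geq1$ and $0\ne\nu\in\dd^{-1}$ we have
\[
\tr_{m,D_1}(J_\nu)=m\sqrt{D_2}\,\sum_{d\mid\nu}\leg{D_1}{d}d\,c_{n(\nu)/d^2}(D_2m).
\]
\end{theorem}

The case $D_2=1$ is the main theorem of \cite{HIPS}.

\begin{corollary}\label{cor modular}
With $n=n(\nu)$, the series
\[
-\frac{1}{\sqrt{D_2}}\sum_{\substack{d\mid\nu\\ d^2D_2\mid n}}\leg{D_1}{d}\frac nd\,q^{-n/(d^2D_2)}+\sum_{m\geq1}\tr_{m,D_1}(J_\nu)q^m
\]
is a weakly holomorphic modular form of weight $2$ for $\Gamma_0(D_2)$ with character $\leg{D_2}{\cdot}$.
\end{corollary}

For $D_2=1$ the $m$-th trace is an integer divisible by $m$. In general, the arithmetic of the traces is governed by the space $\cS=S_2(\Gamma_0(D_2),\leg{D_2}{\cdot})$ of cusp forms and by its plus and minus subspaces $\cS^\pm$. Let $J=\sum_\nu a_\nu J_\nu$ be a finite sum with $a_\nu\in\Z$. For $g=\sum_l a_g(l)q^l\in\cS^+$ we put
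\[
\langle J,g\rangle=\sum_\nu a_\nu\sum_{d\mid\nu}\leg{D_1}{d}d\,\frac{a_g(n(\nu)/d^2)}{\delta(n(\nu)/d^2)}.
\]

\begin{theorem}\label{thm integral}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item For every $m\geq1$, the number $\frac1m\tr_{m,D_1}(J)$ is an algebraic integer lying in $\sqrt{D_2}\,\Q$.
\item There is an integer $B\geq1$ such that all the numbers $\frac1m\tr_{m,D_1}(J)$ are integral over $\Z[1/B]$.
\item We have $\langle J,g\rangle=0$ for all $g\in\cS^+$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor seven}
The numbers $\frac1m\tr_{m,D_1}(J_\nu)$ are algebraic integers for all $m$ and $\nu$ if and only if
\begin{equation}\label{eq seven}
D_2\in\{1,5,8,12,13,17,21\}.
\end{equation}
For every other $D_2>0$, integrality already fails for $\nu=1/\sqrt D$.
\end{corollary}

\begin{example}
For $D_2=5$ we have, by \cite{BB},
\[
f_1=q^{-1}+5+11q-54q^4+55q^5+44q^6-395q^9+340q^{10}+\cdots.
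\]
So for each of the infinitely many fields with $5\mid D$,
\[
\tr_{1,D/5}(J_{1/\sqrt D})=55\sqrt5,\qquad \tr_{2,D/5}(J_{1/\sqrt D})=680\sqrt5.
\]
\end{example}

While $\cS^+$ obstructs integrality, it is the smaller space $\cS^-$ that obstructs algebraicity. Let $\Delta$ run over the products of subsets of $\{p^*:p\mid D_2\}$. For a normalized newform $g\in\cS$, let $g^{(\Delta)}\in\cS$ be the newform attached to its twist by $\leg{\Delta}{\cdot}$, and put
\[
g^+=\sum_\Delta g^{(\Delta)}\in\cS^+,\qquad g^-=\sum_\Delta\sgn(\Delta)g^{(\Delta)}\in\cS^-.
\]
Let $g_1,\dots,g_\kappa$ represent the twist classes of newforms in $\cS$ without complex multiplication.

\begin{theorem}\label{thm rational}
There are $\lambda_1,\dots,\lambda_\kappa\in\C$, independent of $D_1$, $J$ and $m$, such that
\[
\sqrt{D_2}\,\tr_{m,D_1}(J)-\sum_{i=1}^\kappa\lambda_i\,\langle J,g_i^+\rangle\,a_{g_i^-}(D_2m)\in\Q.
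\]
We have $\kappa=0$ if and only if
\begin{equation}\label{eq twelve}
D_2\in\{1,5,8,12,13,17,21,24,28,33,60,69\}.
\end{equation}
In particular, for these twelve values all traces $\tr_{m,D_1}(J_\nu)$ lie in $\sqrt{D_2}\,\Q$.
\end{theorem}

All of the above is unconditional. For the converse of the last assertion we assume Grothendieck's period conjecture for the Jacobian $J_1(D_2)$, in the following form.
\begin{enumerate}
\item[(P)] The transcendence degree of the field generated by the periods of $H^1_{\mathrm{dR}}(J_1(D_2)/\Qbar)$ equals the dimension of the Mumford--Tate group of $J_1(D_2)$.
\end{enumerate}

\begin{theorem}\label{thm transcendence}
Assume {\upshape(P)}. Then $\lambda_1,\dots,\lambda_\kappa$ are algebraically independent. Hence $\tr_{m,D_1}(J)$ lies in $\sqrt{D_2}\,\Q$ if $\langle J,g_i^+\rangle a_{g_i^-}(D_2m)=0$ for all $i$, and it is transcendental otherwise. If $D_2$ is not in the list \eqref{eq twelve}, then $\tr_{m,D_1}(J_{1/\sqrt D})$ is transcendental for infinitely many $m$.
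\end{theorem}

\begin{remark}\label{rem limits}
Two questions are not settled here.
\begin{enumerate}
\item We do not remove the hypothesis (P). Without it, our proof shows that all the traces are algebraic if and only if the Hodge decompositions attached to $g_1,\dots,g_\kappa$ are defined over $\Qbar$. For elliptic curves, whether this can happen without complex multiplication is a question of Katz \cite{katz}. Equalities of the type (P) are quoted in \cite[Section~4.2]{xiang} from very recent work of OpenAI, which we have not examined and do not use.
\item For $D_1>0$ we obtain a formula (Proposition~\ref{prop traces}) but no algebraicity statement. The formula shows that $\tr_{m,D_1}(J_{1/\sqrt D})$ equals the \emph{untwisted} trace $\tr_{m,1}(J_{1/\sqrt{D_2}})$ for the field $\Q(\sqrt{D_2})$. The authors of \cite{HIPS} do not expect good algebraic properties of untwisted traces.
\end{enumerate}
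\end{remark}

As in \cite{HIPS}, the proof of Theorem~\ref{thm formula} compares two series of Bessel functions, a method that goes back to \cite{zagierdoinaganuma}. The main step is an identity between exponential sums which holds for every factorization of $D$, even or odd. The five additional values in \eqref{eq twelve} reflect the algebraicity of harmonic Maass forms with CM shadow, known from \cite{BOR,ELS}; here it follows directly from $\cS^-=0$. The idea of studying coefficients of Poincar\'e series through the period conjecture is taken from Fonseca \cite{fonseca}.

Section~\ref{sec niebur} constructs the functions $f_n$, and Section~\ref{sec sums} proves the identity of exponential sums. The four theorems are then proved in turn in Sections~\ref{sec formula} to~\ref{sec transcendence}.

\section{Niebur Poincar\'e series for $\Gamma_0(D_2)$}\label{sec niebur}

For the moment $D_1$ may have either sign. We put $M=|D_1|$ and $N=|D_2|$, and $\sqrt{D_2}=i\sqrt N$ if $D_2<0$. Let $t$ be the number of primes dividing $N$, and let $\iota=N\prod_{p\mid N}(1+1/p)$ be the index of $\Gamma_0(N)$.

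For a prime $p$ let $\OO_p=\OO\otimes\Z_p$, and keep the notation $|b|^2$ for the norm. Both $\OO_p$ and $\Z_p$ have volume $1$. Let $\omega_p=(\cdot,D)_p$ be the Hilbert symbol. If $p\mid D$, then $\omega_p=\leg{p^*}{\cdot}$ on $\Z_p^\times$. Since the norm maps $K_p^\times$ onto $\ker\omega_p$ and preserves normalized absolute values, we have
\begin{equation}\label{eq pushforward}
\int_{\OO_p}\phi(|b|^2)\,db=\int_{\Z_p}\phi(x)(1+\omega_p(x))\,dx\qquad(p\mid D).
\end{equation}

Consider the quotient $\cA=\bigoplus_{p\mid N}\dd_p^{-1}/\OO_p$ of $\dd^{-1}$, with the non-degenerate quadratic form $Q(\nu)=M|\nu|^2=n(\nu)/N \bmod\Z$. It has order $N$ and depends only on $D_2$. Indeed, for odd $N$ it is $\Z/N\Z$ with the form $x^2/N$. For even $N$ we have $D_1\equiv1\pmod4$, and writing $\sqrt D\nu=x+y\sqrt D/2$ identifies it with $\Z/\frac N2\Z\times\Z/2\Z$ with the form $x^2/N-\sgn(D_2)y^2/4$.

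By \eqref{eq pushforward}, exactly $\delta(l)$ elements $x\in\cA$ satisfy $Q(x)=l/N$. In particular $\delta(n(\nu))\ne0$, and $Q(x)=0$ only for $x=0$. It also follows that $\sum_xe(uQ(x))=\leg{D_2}{u}\sqrt{D_2}$ for $u$ prime to $N$. So the Weil representation $\rho$ of $\SL_2(\Z)$ on $\C[\cA]$ is given on $T=\smat1101$ and $S=\smat0{-1}10$ by
\[
\rho(T)\ee_x=e(Q(x))\ee_x,\qquad\rho(S)\ee_x=\frac1{\sqrt{D_2}}\sum_{y\in\cA}e(-(x,y))\ee_y.
\]
We use the following standard facts \cite[Section~4]{scheithauer}. The representation $\rho$ is unitary and trivial on $\Gamma(N)$. The group $\Gamma_0(N)$ acts on $\ee_0$ by the character $\leg{D_2}{\cdot}$. Each non-zero coefficient of $\rho(\gamma)\ee_0$ is a root of unity times $\sqrt{N'/N}$ for some integer $N'\geq1$.

Let $V\subset\C[\cA]$ consist of the vectors whose $x$-th coefficient depends only on $Q(x)$. In the $p$-part of $\cA$, a non-empty fibre of $Q$ is of the form $\{\pm x\}$, with one exception: for $p^*=-4$ there is a fibre consisting of two non-zero elements of $(\Z/2\Z)^2$, and these are exchanged by an isometry. Thus $V$ is the space of invariants of the orthogonal group of $\cA$, and it is stable under $\rho$. So for $\delta(n)\neq0$ we may define
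\[
w_n(\gamma)=\sqrt{D_2}\cdot\big(\text{coefficient of $\ee_x$ in $\rho(\gamma)\ee_0$}\big),\qquad Q(x)=n/N.
\]
This is an algebraic integer, and $w_n(S)=1$. Our Kloosterman sums are
\begin{equation}\label{eq kloosterman}
H_c(m,n)=\frac1c\sum_{h\,(c)^*}w_n(\gamma_h)\,e\left(\frac{hm-\bar hn/N}{c}\right),\qquad\gamma_h=\begin{pmatrix}\bar h&*\\c&h\end{pmatrix}\in\SL_2(\Z).
\end{equation}
They do not depend on the choice of $\gamma_h$, nor on $D_1$.

In the rest of this section $D_2>0$. For $u$ prime to $N$, let $\rho_u$ be the Weil representation of $(\cA,uQ)$ restricted to $V$. We say that a smooth function of even weight $k$ for $\Gamma_0(N)$ with character $\leg{D_2}{\cdot}$ has \emph{type $u$} if its $l$-th Fourier coefficient vanishes whenever $\delta(ul)=0$. For weakly holomorphic forms the next lemma is due to Bruinier--Bundschuh \cite{BB} and Zhang \cite{zhang}.

\begin{lemma}\label{lem scalar}
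The map $\bF=\sum_x\bF_x\ee_x\mapsto f(\tau)=\sum_x\bF_x(N\tau)$ is a bijection from the smooth $V$-valued functions of weight $k$ for $\rho_u$ onto the functions of weight $k$ and type $u$. If one component of $\bF$ vanishes identically, then $\bF=0$.
\end{lemma}

\begin{proof}
The eigenvalues of $\rho_u(T)$ on $V$ are simple. If $V$ is a direct sum of two subrepresentations, one of them therefore contains $\ee_0$. It then contains $\sum_x\ee_x$, which is a multiple of $\rho_u(S)\ee_0$, and hence all eigenvectors of $T$. So $\rho_u$ is irreducible. As the values of $\bF$ span a subrepresentation, the last assertion follows.

Let $I$ be the representation of $\SL_2(\Z)$ induced from the character $\leg{D_2}{\cdot}$ of $\Gamma^0(N)$. The sum of coordinates $\sigma:V\to\C$ transforms under $\Gamma^0(N)$ by this character. Hence $f$ is modular, clearly of type $u$, and $v\mapsto(\gamma\mapsto\sigma(\rho_u(\gamma)v))$ embeds $\rho_u$ into $I$. Let $u$ run over representatives of the $2^t$ sign patterns $(\leg{p^*}{u})_{p\mid N}$. The $\rho_u$ have different $T$-eigenvalues, and each has dimension $\#\{l\bmod N:\delta(l)\ne0\}=\iota/2^t$. Therefore $I=\bigoplus_u\rho_u$.

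Now let $f$ have type $u_0$. The translates of $f(\tau/N)$ under $\SL_2(\Z)$ form an $I$-valued modular function. Decomposing it gives $f=\sum_uf_{[u]}$, where $f_{[u]}$ comes from a function for $\rho_u$. If $u\neq u_0$, then neither $f$ nor any other summand has Fourier coefficients of index $l\equiv u\pmod N$. So one component of the function behind $f_{[u]}$ vanishes, and $f_{[u]}=0$. This proves surjectivity. Finally, if $uQ(x)=l/N$, the coefficient of index $l/N$ of $\bF_x$ is $1/\delta(ul)$ times the $l$-th coefficient of $f$. This proves injectivity.
\end{proof}

In particular, the expansion of a function of type $u$ at $\infty$ controls its growth and its constant terms at all cusps. Moreover, $\bF_0$ is modular for $\Gamma_0(N)$ with character $\leg{D_2}{\cdot}$, and its $m$-th coefficient is the $Nm$-th coefficient of $f$.

For $n\geq1$ with $\delta(n)\neq0$ let $\mathfrak v_n=\delta(n)^{-1}\sum_{Q(x)=n/N}\ee_x$. With $\tau=\tau_1+i\tau_2$, we define for $\Re(s)>1$
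\[
\bF^{(n)}(\tau,s)=\frac12\sum_{\gamma\in\langle T\rangle\backslash\SL_2(\Z)}\phi_s(\gamma\tau)\,\bar\rho(\gamma)^{-1}\mathfrak v_n,\qquad
\phi_s(\tau)=2\pi\sqrt{\tfrac{n\tau_2}N}\,I_{s-\frac12}\big(\tfrac{2\pi n\tau_2}N\big)e\big(-\tfrac{n\tau_1}N\big).
\]
This has weight $0$ for $\rho_{-1}=\bar\rho|_V$. Its components are linear combinations of the Niebur Poincar\'e series for $\Gamma(N)$. By \cite{niebur}, it continues holomorphically to $s=1$. The value $\bF^{(n)}=\bF^{(n)}(\cdot,1)$ is harmonic, and equals $q^{-n/N}\mathfrak v_n+O(1)$ as $\tau_2\to\infty$.

We let $f_n$ be the scalar function attached to $\bF^{(n)}$. It has the shape \eqref{eq fn}. The difference of two such functions corresponds to a vector of bounded harmonic functions on $X(N)$, hence to an invariant vector of $V$. This gives the uniqueness stated in the introduction.

The $\ee_0$-coefficient of $\bar\rho(\gamma)^{-1}\mathfrak v_n=\rho(\gamma)^t\mathfrak v_n$ is $w_n(\gamma)/\sqrt N$. The usual unfolding \cite{niebur} therefore shows that for $m\geq1$ the $m$-th Fourier coefficient of $\bF^{(n)}_0(\tau,s)$ is $c_n(Nm,s)\cdot2\sqrt{m\tau_2}K_{s-1/2}(2\pi m\tau_2)$, where
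\begin{equation}\label{eq coefficient}
c_n(Nm,s)=\frac{2\pi}{N}\sqrt{\frac nm}\sum_{c\geq1}H_c(m,n)I_{2s-1}\left(\frac{4\pi}{c}\sqrt{\frac{mn}{N}}\right).
\end{equation}
Thus $c_n(Nm,s)$ is holomorphic at $s=1$, with value $c_n(Nm)$.

Finally, let $\xi f_n=\sum_{l>0}l\,\overline{c_n(-l)}q^l$, so that $\bar\partial f_n=\overline{\xi f_n\,dq/q}$. Then $\xi f_n\in\cS^+$. There is a constant $C\neq0$, depending only on $N$, such that the Petersson product satisfies
\begin{equation}\label{eq pairing}
(g,\xi f_n)=C\,\frac{a_g(n)}{\delta(n)}\qquad(g\in\cS^+).
\end{equation}
This is the pairing formula of Bruinier and Funke \cite[Proposition~3.5]{BF}. It follows from Stokes' theorem for $\sum_x\bF_x^{(n)}\mathbf G_x\,d\tau$, where $\mathbf G$ is the vector-valued form attached to $g$. The scalar and vector-valued Petersson products are proportional by Schur's lemma, applied to the embedding $V\to I$.

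\section{Genus characters and exponential sums}\label{sec sums}

In this section $D_1$ has either sign. We call $X$ \emph{primitive} if the integers $X[v]=\bar v^tXv$, $v\in\OO^2$, have no common prime factor. The following facts belong to the classical local theory of hermitian forms.

\begin{lemma}\label{lem genus}
The symbol $\chi_{p^*}(X)$ is well defined and $\Gamma$-invariant, and it vanishes exactly if $p$ divides both $a$ and $c$. Suppose that $X,Y$ are primitive, that $\det X=\det Y\ne0$, and that $\chi_{p^*}(X)=\chi_{p^*}(Y)$ for all $p\mid D$ with $p^*\mid\det X$. Then $X$ and $Y$ are $\Gamma$-equivalent modulo every positive integer.
\end{lemma}

\begin{proof}
We have $X[v]X[v']=|\bar v^tXv'|^2+\det X\,|\det(v,v')|^2$, and $\leg{p^*}{\cdot}$ is trivial on norms prime to $p$. So the symbol is well defined and invariant. If $p\mid a,c$, then $p\mid|b|^2$. Then $b$ lies in the prime above $p$, and $p$ divides all values of $X$.

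By strong approximation it remains to show that $X$ and $Y$ are $\SL_2(\OO_p)$-equivalent for all $p$. A form which represents $u\in\Z_p^\times$ is equivalent to $\mathrm{diag}(u,\det X/u)$, so it suffices that $X$ and $Y$ represent a common unit. The set of represented units is stable under norms of units. This settles the cases $p\nmid D$ and $p^*\mid\det X$. In the remaining case every unit is represented. For odd $p$, this is because a non-degenerate binary quadratic form over $\mathbb F_p$ represents all of $\mathbb F_p^\times$. For $p=2$, choose $y\in\OO_2$ with $|y|^2\det X\equiv2^*/2\pmod{2^*}$. Then $u$ and $u+|y|^2\det X/u$ have opposite symbols.
\end{proof}

For $c\geq1$, $m\in\Z$ and $\nu\in\dd^{-1}$ let
\[
G_c(m,\nu)=\sum_{\substack{b\in\OO/c\OO\\|b|^2\equiv-Mm\,(c)}}\chi_{D_1}\begin{pmatrix}(Mm+|b|^2)/c&b\\\bar b&c\end{pmatrix}e\left(\frac{\tr(\nu b)}c\right).
\]

\begin{proposition}\label{prop sums}
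We have
\[
\frac1cG_c(m,\nu)=\sum_{\substack{d\mid\nu\\d\mid c}}\leg{D_1}{d}H_{c/d}\big(m,n(\nu)/d^2\big).
\]
\end{proposition}

For $D_2=1$ this is \cite[Lemma~3.1]{HIPS}, whose proof is left to the reader there. Real quadratic analogues of the cases $D_1=1$ and $D_2=1$ are in \cite[Section~4]{zagierdoinaganuma} and \cite[Lemma~4.3]{bruinieryang}.

\begin{proof}
Let $\psi_p$ be the character of $\Q_p/\Z_p$ which equals $e(\cdot)$ on $\Z[1/p]$, so that $\prod_p\psi_p=e(\cdot)$ on $\Q$. Write $n=n(\nu)$.

\emph{Step 1: a formula for $w_n$.} We claim that for $\gamma=\smat{\bar h}{*}{c}{h}\in\SL_2(\Z)$ with $c>0$,
\begin{equation}\label{eq local weil}
w_n(\gamma)=\prod_{p\mid N}\frac{\omega_p(c)}{|c|_p}\,\psi_p\Big(\frac{\bar hn}{Nc}\Big)\int_{\OO_p}\psi_p\Big(\frac Mc\big(h|y|^2+\tr(\nu y)\big)\Big)dy.
\end{equation}
For $p\mid N$, take the Weil representation of $\SL_2(\Q_p)$ on Schwartz functions $\Phi$ on $K_p$ for the character $\psi_p(M\,\cdot)$, see \cite[Proposition~1.3]{JL}. The matrices $\smat1z01$, $\smat{\alpha}00{1/\alpha}$ and $S$ send $\Phi(x)$ to
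\[
\psi_p(Mz|x|^2)\Phi(x),\qquad\omega_p(\alpha)|\alpha|_p\Phi(\alpha x),\qquad\mathrm{const}\cdot\int_{K_p}\Phi(y)\psi_p(-M\tr(x\bar y))\,dy.
\]
In the tensor product over $p\mid N$, the matrices $T$ and $S$ act on the characteristic functions of the cosets in $\cA$ as $\rho(T)$ and a scalar multiple of $\rho(S)$. The relation $(ST)^3=S^2$ forces the scalar to be $1$. Now apply
\[
\gamma=\smat1{\bar h/c}01\smat{1/c}00cS\smat1{h/c}01
\]
to the characteristic function of $\prod_{p\mid N}\OO_p$, evaluate at $\nu$, and replace $y$ by $-\bar y$. This gives \eqref{eq local weil} up to a factor independent of $\gamma$. The factor is $1$ because $w_n(S)=1$.

\emph{Step 2: Fourier transform.} Let $\varphi_p(X)=1$ if $p\nmid M$. If $p\mid M$, let $\varphi_p(X)=\chi_{p^*}(X)$ when $p^*\mid\det X$, and $\varphi_p(X)=0$ otherwise. The sum $G_c(m,\nu)$ has period $c$ in $m$. For fixed $b$, summing over $m\bmod c$ amounts to summing over those $a\bmod M$ for which $M\mid\det X$, where $X=\smat{a}{b}{\bar b}{c}$. Fourier inversion and the Chinese remainder theorem give
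\begin{equation}\label{eq inversion}
\frac1cG_c(m,\nu)=M\sum_{h\,(c)}U(c,h,\nu)\,e(hm/c),\qquad U=\prod_pU_p,
\end{equation}
where
\[
U_p(c,h,\nu)=\int_{\Z_p}\int_{\OO_p}\varphi_p(X)\,\psi_p\Big(-\frac{h\det X}{Mc}+\frac{\tr(\nu b)}c\Big)db\,da.
\]
Put
\[
B_p(h)=\int_{\OO_p}\psi_p\Big(\frac{h|b|^2}{Mc}+\frac{\tr(\nu b)}c\Big)db.
\]
If $p\nmid M$, then $U_p=B_p(h)$. If $p\mid M$ and $p\mid c$, we detect the condition $p^*\mid\det X$ by integrating $\psi_p(-z\det X/M)$ over $z\in\Z_p$. With $h'=h+cz$ this gives
\begin{equation}\label{eq ramified}
U_p=\int_{\Z_p}B_p(h')\int_{\Z_p}\leg{p^*}{a}\psi_p\Big(-\frac{h'a}M\Big)da\,dz.
\end{equation}

\emph{Step 3: reduction to coprime $h$ and $c$.} Let $d=\gcd(h,c)$. If $p\nmid M$, translating $b$ by $(c/d)\OO_p$ shows that $U_p=0$ unless $\nu/d\in\dd_p^{-1}$, in which case $U_p=U_p(c/d,h/d,\nu/d)$. If $p\mid M$ and $p\mid d$, the inner integral in \eqref{eq ramified} vanishes, since $\leg{p^*}{\cdot}$ is primitive. If $p\mid M$ and $p\nmid d$, replacing $(a,c)$ by $(da,c/d)$ preserves $\det X$ and multiplies $\varphi_p(X)$ by $\leg{p^*}{d}$. Altogether, $U(c,h,\nu)=0$ unless $d\mid\nu$, and then
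\begin{equation}\label{eq reduction}
U(c,h,\nu)=\leg{D_1}{d}U(c/d,h/d,\nu/d).
\end{equation}

\emph{Step 4: the coprime case.} Let $\gcd(h,c)=1$. We claim that
\begin{equation}\label{eq Up}
U_p=\omega_p(c)\,|Mc|_p\,\psi_p\Big(-\frac{\bar hn}{Nc}\Big)\qquad\text{for }p\nmid N.
\end{equation}
If $p\nmid c$, the additive character in $U_p$ is trivial on the support of $\varphi_p$. This support has volume $|M|_p$, and $\varphi_p=\omega_p(c)$ on it. So \eqref{eq Up} holds.

Let $p\mid c$. For $h'\in h+c\Z_p$ we have $M\bar\nu/h'\in\OO_p$ and $n/N\in\Z_p$. Completing the square gives
\[
B_p(h')=\psi_p\Big(-\frac{\bar hn}{Nc}\Big)\int_{\OO_p}\psi_p(u|b|^2)\,db,\qquad u=\frac{h'}{Mc}.
\]
If $p\nmid D$, the last integral is the standard Gauss sum $\omega_p(u)|u|_p^{-1}$, and \eqref{eq Up} follows. If $p\mid M$, put $R=|p^*|$, so that $|u|_p>R$. By \eqref{eq pushforward}, the integral equals $\int_{\Z_p}\omega_p(x)\psi_p(ux)dx$. Only the set $|ux|_p=R$ contributes, and the value is $\omega_p(uR)|u|_p^{-1}\sqrt{p^*}$. The inner integral in \eqref{eq ramified} is $\omega_p(-h'R/M)\sqrt{p^*}/R$. Since $\omega_p(-1)p^*=R$, the integrand of \eqref{eq ramified} equals the right-hand side of \eqref{eq Up} for every $z$. This proves the claim, also for $p=2$.

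For $p\mid N$, the substitution $b=My$ shows that $U_p$ is the integral in \eqref{eq local weil}. The product formulas $\prod_p\omega_p(c)=1$ and $\prod_p|Mc|_p=1/(Mc)$ now give
\[
M\,U(c,h,\nu)=\frac1c\,w_n(\gamma_h)\,e\Big(-\frac{\bar hn}{Nc}\Big).
\]
Inserting this and \eqref{eq reduction} into \eqref{eq inversion} finishes the proof.
\end{proof}

\section{Traces of Niebur Poincar\'e series - Proof of Theorem~\ref{thm formula}}\label{sec formula}

\begin{proposition}\label{prop traces}
For $D_1$ of either sign, $\Re(s)>1$ and $n=n(\nu)\neq0$ we have
\[
\tr_{m,D_1}(F_\nu(\cdot,s))=2\pi\sqrt{\frac{mn}N}\sum_{d\mid\nu}\leg{D_1}{d}\sum_{c\geq1}H_c(m,n/d^2)\,I_s\left(\frac{4\pi}{cd}\sqrt{\frac{mn}N}\right).
\]
\end{proposition}

\begin{proof}
Unfolding turns the trace into a sum over $\Gamma_\infty\backslash L_{Mm}^+$. Translation by $\beta\in\OO$ fixes $c$ and sends $b$ to $b+c\beta$. So the orbits are indexed by $c\geq1$ and $b\in\OO/c\OO$ with $|b|^2\equiv-Mm\pmod c$. Since $z(P_X)=b/c$ and $|\nu|r(P_X)=\sqrt{mn/N}/c$, the trace equals
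\[
2\pi\sqrt{\frac{mn}N}\sum_{c\geq1}\frac1cG_c(m,\nu)\,I_s\left(\frac{4\pi}c\sqrt{\frac{mn}N}\right).
\]
Apply Proposition~\ref{prop sums}. The rearrangement is justified because $|H_c|\leq\sqrt N$.
\end{proof}

For $\nu=1/\sqrt D$ the right-hand side depends only on $D_2$, $m$ and $s$. This proves the assertion in Remark~\ref{rem limits}(2).

From now on $D_1<0$, so $N=D_2$. By \eqref{eq coefficient}, the proposition says that
\[
\tr_{m,D_1}(F_\nu(\cdot,s))=m\sqrt N\sum_{d\mid\nu}\leg{D_1}{d}d\,c_{n/d^2}\big(Nm,\tfrac{s+1}2\big).
\]
Continuation to $s=1$ proves Theorem~\ref{thm formula}.

For $J=\sum_\nu a_\nu J_\nu$ we put
\[
f_J=\sum_\nu a_\nu\sum_{d\mid\nu}\leg{D_1}{d}d\,f_{n(\nu)/d^2},
\]
and we let $\bF^J$ be the corresponding vector-valued function. Theorem~\ref{thm formula} states that $\frac1m\tr_{m,D_1}(J)$ is the coefficient of $q^m$ in $\sqrt N\bF^J_0$. Write $f'=\frac1{2\pi i}\partial f/\partial\tau$. For $J=J_\nu$, the series in Corollary~\ref{cor modular} is $\sqrt N(\bF_0^J)'$, which proves that corollary.

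\section{Integrality - Proof of Theorem~\ref{thm integral}}\label{sec integral}

To handle the primes dividing the level we need the following lemma. It reflects the connectedness of the special fibres of modular curves, but we give a direct proof.

\begin{lemma}\label{lem integral}
Let $h$ be a weakly holomorphic modular function for $\Gamma(N)$. Suppose that all the functions $h\circ\gamma$, $\gamma\in\SL_2(\Z)$, have Fourier coefficients in a number field $E$, and that their coefficients of negative index are algebraic integers. Then the coefficients of $h$ of positive index are algebraic integers.
\end{lemma}

\begin{proof}
We may assume that $h$ has constant term $0$. Let $\Lambda$ be the valuation ring of a finite place of $E$, with uniformizer $\varpi$. The functions $h\circ\gamma$ have bounded denominators, so there is a least $e\geq0$ such that all $\varpi^eh\circ\gamma$ have coefficients in $\Lambda$. Suppose that $e>0$. Let $h_1=\varpi^eh,h_2,\dots,h_r$ be the distinct functions among the $\varpi^eh\circ\gamma$, and let
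\[
\Phi(Y)=\prod_i(Y-h_i)\in\Lambda[j][Y].
\]
The reductions $\bar h_i$ modulo $\varpi$ contain no negative powers of $q$. So the coefficients of $\bar\Phi$ are constants. The $\bar h_i$ are then Laurent series algebraic over $\Lambda/\varpi$, and hence constants too. We have $\bar h_1=0$, and some $\bar h_i$ is non-zero by the minimality of $e$. Thus $\bar\Phi=Y^b\Psi(Y)$ with $0<b<r$ and $\Psi(0)\in(\Lambda/\varpi)^\times$.

For each $a\geq1$, Hensel's lemma lifts this factorization uniquely to monic factors over $(\Lambda/\varpi^a)[j]$. It also lifts uniquely over the larger ring $(\Lambda/\varpi^a)((q^{1/N}))$. Hence each coefficient $\phi$ of $\Phi_0=\prod_{\bar h_i=0}(Y-h_i)$ is congruent to a polynomial in $j$ modulo every $\varpi^a$. Choose $\Pi\in\Lambda[j]$ such that $\phi-\Pi$ has no term $q^l$ with $l\in\Z_{\leq0}$. A polynomial in $j$ over $\Lambda/\varpi^a$ without such terms is zero. Therefore $\phi=\Pi$, and $\SL_2(\Z)$ permutes the roots of $\Phi_0$. This contradicts its transitivity on the $h_i$. So $e=0$.
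\end{proof}

We also use the following theorem of Chudnovsky and Andr\'e \cite{andre}; see \cite{zannier} for this formulation. \emph{Let $y(x)$ be a power series over a number field whose coefficients are integral outside a finite set of primes. If $dy/dx$ is an algebraic function, then so is $y$.}

\begin{proof}[Proof of Theorem~\ref{thm integral}]
By \eqref{eq pairing} we have $(g,\xi f_J)=C\langle J,g\rangle$ for $g\in\cS^+$. So (iii) holds if and only if $f_J$ is holomorphic on $\H^2$.

Assume (iii). The group $\Aut(\C)$ acts on the weakly holomorphic forms in the minus space through their coefficients. As $f_J$ is determined up to a constant by its principal part, its non-constant coefficients are rational. So is its constant term if $N>1$, and if $N=1$ we discard it. Hence all $\sqrt N\bF_0^J\circ\gamma$ have coefficients in one cyclotomic field. The principal part of $\sqrt N\bF^{(n)}_0\circ\gamma$ is $w_n(\gamma^{-1})q^{-n/N}$, and $w_n(\gamma^{-1})$ is an algebraic integer. Lemma~\ref{lem integral} applies to $\sqrt N\bF_0^J$ and gives (i).

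Clearly (i) implies (ii). Assume (ii), and let $y$ be the holomorphic part of $\sqrt N\bF_0^J$ without its constant term. Its coefficients are integral over $\Z[1/B]$. They lie in a number field, because $y'$ is a weakly holomorphic form for $\Gamma_1(N)$ with algebraic coefficients. Put $x=1/j$, so that $\Z[[x]]=\Z[[q]]$. After subtracting a polynomial in $j$, the function $y$ is a power series in $x$ whose coefficients are integral outside $B$. The derivative $dy/dx=y'/x'$ is a modular function, and so it is algebraic in $x$. By the theorem just quoted, $y$ is algebraic over $\C(j)$.

It follows that there are only finitely many functions $y\circ\gamma$ with $\gamma\in\Gamma_1(N)$. The differences $y\circ\gamma-y$ are constants which depend additively on $\gamma$, so they vanish. Then the antiholomorphic function $\sqrt N\bF^J_0-y$ is $\Gamma_1(N)$-invariant as well. Its differential is the conjugate of a cusp form with vanishing periods, and is therefore zero. So one component of the vector-valued form attached to $\xi f_J$ vanishes. By Lemma~\ref{lem scalar} we get $\xi f_J=0$, which is (iii).
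\end{proof}

\section{Rationality - Proof of Theorem~\ref{thm rational}}\label{sec rational}

We first describe $\cS^\pm$. As $\leg{D_2}{\cdot}$ is primitive, $\cS$ has an orthogonal basis of newforms. At $p\mid N$, the local component of a newform $g$ is a principal series attached to one unramified character and one character equal to $\leg{p^*}{\cdot}$ on $\Z_p^\times$. At other primes it is unramified. Hence the twists of $g$ which are again newforms in $\cS$ are exactly the $g^{(\Delta)}$; compare \cite{atkinli}.

Twisting by $\leg{p^*}{\cdot}$ multiplies the $l$-th coefficient by $\leg{p^*}{l}$ whenever $p\nmid l$. So if $\leg{p^*}{\pm l}=-1$, the terms of $a_{g^\pm}(l)$ cancel in pairs. Thus $g^\pm\in\cS^\pm$, and
\begin{equation}\label{eq gpm}
a_{g^\pm}(l)=\delta(\pm l)a_g(l)\qquad\text{for }\gcd(l,N)=1.
\end{equation}
By Lemma~\ref{lem scalar}, a form in $\cS^\pm$ is determined by its coefficients of index prime to $N$. So if $\sum_g\alpha_gg$ lies in $\cS^\pm$, it equals $2^{-t}\sum_g\alpha_gg^\pm$.

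A newform has complex multiplication (CM) if and only if $g^{(\Delta)}=g$ for some $\Delta\neq1$. In this case $\Delta<0$ by \cite{ribet}, and therefore $g^-=0$. Extend $g_1,\dots,g_\kappa$ to representatives $g_1,\dots,g_{\kappa'}$ of all twist classes. We conclude that $g_1^+,\dots,g_{\kappa'}^+$ is an orthogonal basis of $\cS^+$, and that $g_1^-,\dots,g_\kappa^-$ is a basis of $\cS^-$.

\begin{proposition}\label{prop lists}
We have $\cS=0$ exactly for the values \eqref{eq seven}. All newforms in $\cS$ have CM exactly for the values \eqref{eq twelve}.
\end{proposition}

\begin{proof}
We may assume $N>1$. By \cite{CO},
\begin{equation}\label{eq dimension}
\dim\cS=\frac\iota{12}-2^{t-1}-\frac14\sum_{x^2+1\equiv0\,(N)}\leg{D_2}{x}-\frac13\sum_{x^2+x+1\equiv0\,(N)}\leg{D_2}{x}.
\end{equation}

Next we count the CM newforms, using \cite[Sections~3 and~4]{ribet}. Write $N=\Delta\Delta'$ with $\Delta,\Delta'<0$. Newforms of weight $2$ with CM by $\Q(\sqrt\Delta)$ correspond to primitive Hecke characters with $(\alpha)\mapsto\varepsilon(\alpha)\alpha$, where $\varepsilon$ is a character modulo the conductor $\mathfrak f$. The newform lies in $\cS$ if and only if $\mathfrak f$ has norm $|\Delta'|$ and $\varepsilon=\leg{\Delta'}{\cdot}$ on $\Z$. As $\leg{\Delta'}{\cdot}$ is primitive, the residue ring of $\mathfrak f$ must be $\Z/\Delta'\Z$, and $\varepsilon$ is determined by $\mathfrak f$. There are $\prod_{p\mid\Delta'}(1+\leg\Delta p)$ such ideals. The condition $\varepsilon(\zeta)\zeta=1$ for all units $\zeta$ holds exactly if $\Delta<-4$. So, with $h(\cdot)$ the class number, the number of CM newforms is
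\begin{equation}\label{eq CM count}
\mu=\sum_{\Delta<-4}\mu_\Delta,\qquad\mu_\Delta=h(\Delta)\prod_{p\mid\Delta'}\left(1+\leg\Delta p\right).
\end{equation}

Suppose first that $p^*>0$ for all $p\mid N$. Then $\mu=0$. Each sum in \eqref{eq dimension} has at most $2^t$ terms, so $\dim\cS\geq(\iota-13\cdot2^t)/12$. This is positive unless $N\in\{5,8,13,17\}$, and in these four cases \eqref{eq dimension} gives $0$.

For the other $N$ we obtain a bound from the Atkin--Lehner involutions $W_Q$ of $X_0(N)$. We claim that $W_{|\Delta|}$ has at least $2\mu_\Delta$ fixed points if $\Delta<-4$. We may assume that every $p\mid\Delta'$ splits in $\Q(\sqrt\Delta)$. Consider the elliptic curves whose endomorphism ring has discriminant $4\Delta$, and for odd $\Delta$ also those of discriminant $\Delta$. Their number is $h(4\Delta)=2h(\Delta)$ for even $\Delta$, and $h(4\Delta)+h(\Delta)\geq2h(\Delta)$ for odd $\Delta$. Each has automorphism group $\{\pm1\}$ and an endomorphism $\sqrt\Delta$ with cyclic kernel.

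For $p\mid\Delta'$, this endomorphism has eigenvalues $\pm\alpha\in\Z_p^\times$ on the Tate module. The eigenvectors give two stable cyclic subgroups of order $|p^*|$, which differ because $\alpha\not\equiv-\alpha\pmod{p^*}$. Choose one of them for each $p\mid\Delta'$ and add $\ker\sqrt\Delta$. The resulting cyclic subgroup of order $N$ defines a fixed point of $W_{|\Delta|}$, and the claim follows.

In addition, $W_N$ fixes $i/\sqrt N$. Let $\mathsf g$ be the genus of $X_0(N)$, and let $\mathsf g^*$ be the genus of its quotient by the full Atkin--Lehner group. Comparing \eqref{eq dimension} term by term with the genus formula gives $\dim\cS\geq\mathsf g-1$. By the Riemann--Hurwitz formula,
\[
2\dim\cS\geq2\mathsf g-2\geq2^t(2\mathsf g^*-2)+2\mu+1.
\]
So $\dim\cS=\mu$ forces $\mathsf g^*=0$. By the classification of these quotients \cite{GL}, $\mathsf g^*=0$ implies $N\leq119$. There are sixteen positive fundamental discriminants up to $119$ with some $p^*<0$, and \eqref{eq dimension} and \eqref{eq CM count} give
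\[
\begin{array}{c|cccccccccccccccc}
N&12&21&24&28&33&44&56&57&60&69&76&77&88&92&93&105\\\hline
\dim\cS&0&0&2&2&2&4&6&4&8&6&8&6&10&10&8&12\\
\mu&0&0&2&2&2&0&2&0&8&6&0&2&2&6&0&4
\end{array}
\]
Both assertions can be read off from this table.
\end{proof}

Since $\langle J_{1/\sqrt D},g^+\rangle=1$ for every newform $g$, Corollary~\ref{cor seven} follows from Theorem~\ref{thm integral} and the proposition.

\begin{proof}[Proof of Theorem~\ref{thm rational}]
In view of the proposition, it remains to construct the $\lambda_i$. Let $\mathcal W$ be the space of weakly holomorphic forms of weight $2$ in the minus space with constant term $0$. It is spanned by $\cS^-$ and the $f_n'$. For $h\in\mathcal W$ or $h\in\cS$, the differential $h\,dq/q$ has no residues, and so it defines a class $[h]\in\cH=H^1(X_1(N),\C)$. We give $\cH$ the de Rham $\Q$-structure of the model of $X_1(N)$ whose rational functions are those with rational $q$-expansion. Then $[h^\sigma]=[h]^\sigma$ for $\sigma\in\Aut(\C)$. So the subspaces $[\cS^-]\subset[\mathcal W]$ are defined over $\Q$.

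Let $\mathbb T\subset\mathrm{End}(\cH)$ be the semisimple $\Q$-algebra generated by the Hecke operators $T_l$ with $\leg{p^*}{l}=1$ for all $p\mid N$. These operators preserve $\mathcal W$ and $\cS^\pm$. They act on $[g_i^\pm]$ and on $\overline{[g_i^+]}$ by the real numbers $a_{g_i}(l)$, where the bar denotes complex conjugation of differential forms. By \eqref{eq gpm}, these eigenvalue systems are distinct for distinct $i$.

The form $df_n=f_n'\,dq/q+\overline{\xi f_n\,dq/q}$ is exact away from the cusps, so $[f_n']=-\overline{[\xi f_n]}$. Expanding $\xi f_n$ in the basis $g_i^+$ by means of \eqref{eq pairing}, we find
\[
[f_n']=\sum_{i=1}^{\kappa'}\frac{a_{g_i^+}(n)}{\delta(n)}\,\eta_i,\qquad\eta_i=-\frac{C}{(g_i^+,g_i^+)}\overline{[g_i^+]}.
\]
For $n=1$ all the coefficients are $1$. So the $\eta_i$ are the $\mathbb T$-eigencomponents of $[f_1']$, and they lie in $[\mathcal W]$.

Choose a $\mathbb T$-stable complement $\mathcal C$ of $[\cS^-]$ in $[\mathcal W]$ which is defined over $\Q$. Comparing eigenvalues, we see that $\eta_i\in\mathcal C$ for $i>\kappa$, and that
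\begin{equation}\label{eq lambda}
\eta_i=\epsilon_i+\lambda_i[g_i^-]\qquad(i\leq\kappa)
\end{equation}
with $\epsilon_i\in\mathcal C$ and $\lambda_i\in\C$. Therefore
\[
h_n=f_n'-\sum_{i=1}^\kappa\lambda_i\frac{a_{g_i^+}(n)}{\delta(n)}\,g_i^-
\]
has principal part $-nq^{-n}$ and class in $\mathcal C$. It is the only element of $\mathcal W$ with these two properties, because a non-zero cusp form has non-zero class. Hence $h_n$ is fixed by $\Aut(\C)$, and its coefficients are rational. By Theorem~\ref{thm formula}, $\sqrt N\tr_{m,D_1}(J)$ is the $Nm$-th coefficient of $f_J'$. This gives the stated formula.
\end{proof}

\section{Transcendence - Proof of Theorem~\ref{thm transcendence}}\label{sec transcendence}

For $i\leq\kappa$ let $\cH_i\subset\cH$ be the subspace on which $T_l$ acts by $a_{g_i}(l)$ for \emph{all} $l$ prime to $N$, and let $\pi_i$ be the Hecke projection onto it. By multiplicity one, $\cH_i$ is a plane, spanned by $[g_i]$ and $\overline{[g_i^{(D_2)}]}$. Applying $\pi_i$ to \eqref{eq lambda} gives
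\begin{equation}\label{eq line}
\cH_i^{0,1}=\C\cdot\big(\pi_i\epsilon_i+\lambda_i[g_i]\big).
\end{equation}
The class $\epsilon_i$ is an eigencomponent of the rational class $[h_1]$. So $\pi_i\epsilon_i$ and $[g_i]$ form a basis of $\cH_i$ which is defined over $\Qbar$, and $\lambda_i$ is the coordinate of the line $\cH_i^{0,1}$ in this basis.

By Lemma~\ref{lem scalar}, the cusp forms $\sum_ma_{g_i^-}(Nm)q^m$ are linearly independent. Theorem~\ref{thm rational} with $J=J_{1/\sqrt D}$ thus shows that all traces are algebraic if and only if all $\lambda_i$ are. With \eqref{eq line}, this proves the assertion in Remark~\ref{rem limits}(1). A non-zero cusp form has infinitely many non-zero coefficients, so for Theorem~\ref{thm transcendence} it only remains to prove that the $\lambda_i$ are algebraically independent.

Let $\cG$ be the Mumford--Tate group of $J_1(N)$. It is connected and reductive. Its commutant on $\cH$ is spanned by the endomorphisms of $J_1(N)$ over $\Qbar$, so $\cG$ preserves each $\cH_i$. The following lemma is a standard consequence of Ribet's work.

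\begin{lemma}\label{lem MT}
The image of $\cG(\C)$ in $\prod_{i\leq\kappa}\mathrm{GL}(\cH_i)$ contains $\prod_{i\leq\kappa}\SL(\cH_i)$.
\end{lemma}

\begin{proof}
Choose an isomorphism $\C\cong\Qbar_\ell$ and view $\cH_i$ as the $\ell$-adic Galois representation of $g_i$. Every $\cG$-linear map $\cH_i\to\cH_{i'}$ comes from a linear combination of endomorphisms, so it commutes with an open normal subgroup of the Galois group. As $g_i$ has no CM, $\cH_i$ is irreducible under every open subgroup \cite[Section~4]{ribet}. Hence $\cH_i$ is an irreducible $\cG$-module, and the derived group $\cG'$ maps onto $\SL(\cH_i)$. Moreover, if $\cH_i\cong\cH_{i'}$ as $\cG$-modules, then the two Galois representations differ by a character of finite order. In that case $g_{i'}$ is a twist of $g_i$, so $i=i'$.

The lines $\bigwedge^2\cH_i$ and their conjugates for the Betti $\Q$-structure span a rational Hodge structure of type $(1,1)$. So $\cG$ acts on all these lines by the same character. It follows that the connected centre of $\cG$ acts on all the $\cH_i$ by the same character. The $\cH_i$ are therefore pairwise non-isomorphic as $\cG'$-modules. They thus belong to distinct simple factors of the Lie algebra of $\cG'$, which proves the lemma.
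\end{proof}

Let $\mathcal P$ be the variety of isomorphisms from the de Rham to the Betti cohomology of $X_1(N)$ which agree with the comparison isomorphism $\phi_0$ on all Hodge tensors of weight $0$. By Deligne's theorem on Hodge cycles \cite{deligne}, $\mathcal P$ is a $\cG$-torsor defined over $\Qbar$. It is irreducible of dimension $\dim\cG$. So (P) says that $\phi_0$ is a generic point of $\mathcal P$ over $\Qbar$.

Let $F_\infty$ be the involution of rational Betti cohomology induced by $\tau\mapsto-\bar\tau$, extended $\C$-linearly. It commutes with the Hecke operators and exchanges $\cH_i^{1,0}$ with $\cH_i^{0,1}$. Consider the morphism
\[
\mathcal P\to\prod_{i\leq\kappa}\mathbb P(\cH_i),\qquad\phi\mapsto\big(\C\cdot\phi^{-1}F_\infty\phi\,[g_i]\big)_i.
\]
It is defined over $\Qbar$, and it sends $\phi_0$ to $(\cH_i^{0,1})_i$. The $\SL(\cH_i)$-conjugates of $F_\infty|_{\cH_i}$ are all the involutions of trace zero, and these carry $\C[g_i]$ to every line of $\cH_i$. By Lemma~\ref{lem MT}, the morphism is surjective. Hence $(\cH_i^{0,1})_i$ is a generic point of $\prod_i\mathbb P(\cH_i)$ over $\Qbar$. By \eqref{eq line}, the numbers $\lambda_1,\dots,\lambda_\kappa$ are algebraically independent. This completes the proof of Theorem~\ref{thm transcendence}.

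\end{document}
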